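\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\GG}{\mathbf G}
\newcommand{\GGfin}{\mathbf G_{\mathrm{fin}}}
\newcommand{\e}{\mathrm e}
\newcommand{\intd}{\,\mathrm d}
\DeclareMathOperator{\morse}{m}
\DeclareMathOperator{\dist}{dist}

\title{Optimal decay rates and Morse index bounds\\ for NLS equations on metric graphs}
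\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $H^1$ solutions of
\[
 -u''+W(x)u+\lambda u=\rho(x)|u|^{p-2}u,\qquad p>2,
\]
for large $\lambda$, with Kirchhoff conditions, on a finite or infinite metric graph whose edges have length at least $\ell$. Carrillo, De Coster, Galant, Jeanjean and Troestler proved that, on a finite graph, solutions with bounded Morse index decay at rate $\frac12\sqrt\lambda$ away from finitely many points, provided that on each edge $\rho$ is zero or uniformly positive. We find the optimal rates. With $\kappa^2=\lambda+\inf W$, the rate is $\kappa$ if the degrees are bounded and $\ell^{-1}\ln\cosh(\kappa\ell)$ in general. For bounded degrees and an arbitrary bounded weight $\rho$, the rate relative to $\|u\|_\infty$ is $\kappa\sqrt{(p-2)/(p-1)}$. These estimates hold for each individual solution. We also show that the Morse index is comparable to $\int|u|^{(p-2)/2}$ when $\inf\rho>0$ and the degrees are bounded. If moreover $\rho\equiv1$, the limits of the rescaled masses are quantized, which gives a priori bounds at the critical exponent $p=6$ with no assumption on the Morse index.
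\end{abstract}

{\small\noindent Keywords: Nonlinear Schr\"odinger equations; Infinite metric graphs; Morse index; Sharp exponential decay; Mass quantization.}

\section{Introduction and main results}

Standing waves of nonlinear Schr\"odinger (NLS) equations on metric graphs are the subject of a large literature, for which we refer to \cite{KNP}. Variational constructions of such waves often come with a bound on the Morse index. To obtain compactness, one then needs to know what this bound says about solutions of large frequency. We examine this question in the following classes of graphs.

\begin{definition}
As in \cite{CDGJT}, $\GG$ is the class of connected metric graphs $\G=(\mathcal E,\mathcal V)$ with at most countably many edges, finite degrees, and edge lengths bounded below by a positive number. We always write $\ell$ for such a lower bound. The subclass $\GGfin$ consists of the graphs with finitely many edges. For $D\ge2$, the subclass $\GG_D$ consists of those whose degrees are at most $D$.
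\end{definition}

Half-lines are allowed as edges. Every finite or periodic graph belongs to some $\GG_D$. Given $p>2$, $\lambda\in\IR$ and $W,\rho\in L^\infty(\G)$, a \emph{solution} is a real function $u\in H^1(\G)$ such that
\begin{equation}\label{eq:nls}
\begin{cases}
 -u''+W(x)u+\lambda u=\rho(x)|u|^{p-2}u&\text{on each }e\in\mathcal E,\\[1mm]
 \displaystyle\sum_{e\succ v}\frac{\mathrm du_e}{\mathrm dx}(v)=0&\text{at each }v\in\mathcal V,
\end{cases}
\end{equation}
where derivatives are taken away from $v$. Its Morse index is denoted by $\morse(u)$, see Definition~\ref{def:morse}. For constants $\kappa>0$, $K\ge1$ and $0<a\le b$, we consider the assumption
\begin{enumerate}[label={$(H)$}]
\item
\begin{enumerate}[(i)]
\item $\kappa^2\le W+\lambda\le K\kappa^2$ on $\G$;
\item $|\rho|\le b$ on $\G$;
\item on each edge, either $\rho\ge a$ or $\rho\le0$.
\end{enumerate}
\end{enumerate}
The edges where $\rho\ge a$ are called \emph{focusing}, and $\G_+$ is their union. We set
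\[
 \theta:=\sqrt{\frac{p-2}{p-1}},\qquad r:=\frac{p-2}{2},\qquad
 \mu:=\frac{\ln\cosh(\kappa\ell)}{\ell}\in\Bigl(\kappa-\frac{\ln2}{\ell},\,\kappa\Bigr).
\]
Besides the path distance $\dist$, we use the Agmon distance $\dist_A$, whose length element is $\sqrt{W+\lambda}\intd x$. Note that $\dist_A\ge\kappa\dist$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
There exists $C=C(p,a,b,K)>1$ with the following property. Let $\G\in\GG$, assume $(H)$, and let $u\not\equiv0$ be a solution with Morse index $m$. If $\kappa\ell\ge Cm$, then
\[
 \Omega:=\bigl\{x\in\G\bigm| |u(x)|>\theta^2(\kappa^2/b)^{1/(p-2)}\bigr\}
\]
has $k\in\{1,\dots,m\}$ components $\omega_1,\dots,\omega_k$. Each has diameter at most $Cm/\kappa$ and contains at most one vertex.

Let $x^i$ be a maximum point of $|u|$ in $\omega_i$. Let $N_i$ be the degree of the vertex in $\omega_i$, with $N_i:=2$ if there is none, and let $N:=\sum_iN_i$. Then, for all $x\in\G$,
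\begin{equation}\label{eq:decay}
 |u(x)|\le C^m\kappa^{2/(p-2)}\min\bigl\{\e^{-\mu d(x)},\ \sqrt N\,\e^{-d_A(x)}\bigr\},
\end{equation}
where $d(x):=\min_i\dist(x,x^i)$ and $d_A(x):=\min_i\dist_A(x,x^i)$. Finally, for all $q\ge2$,
\begin{equation}\label{eq:Lq}
 C^{-mq}N\le\kappa^{1-\frac{2q}{p-2}}\int_\G|u|^q\intd x\le C^{mq}N.
\end{equation}
\end{theorem}

For sequences, we say that $(u_n)$ is \emph{admissible} if $u_n\not\equiv0$ solves \eqref{eq:nls} on a fixed graph with data $\lambda_n,W_n,\rho_n$, where $|W_n|\le\bar W$ and $\rho_n$ satisfies $(H)$(ii)--(iii), the constants $\bar W,a,b$ being independent of $n$.

\begin{corollary}\label{cor:seq}
Let $\G\in\GG$ and let $(u_n)$ be admissible, with $\lambda_n\to+\infty$ and $\sup_n\morse(u_n)<\infty$. Put $\kappa_n:=(\lambda_n-\bar W)^{1/2}$ and $\mu_n:=\ell^{-1}\ln\cosh(\kappa_n\ell)$. Along a subsequence, there exist $k$ with $1\le k\le\morse(u_n)$, points $x_n^1,\dots,x_n^k$, numbers $R_n\to+\infty$ and a constant $C$ such that
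\begin{gather}
 \lambda_n^{1/2}\dist(x_n^i,x_n^j)\to+\infty\quad(i\ne j),\qquad
 |u_n(x_n^i)|=\max_{B(x_n^i,R_n\lambda_n^{-1/2})}|u_n|\to+\infty,\label{eq:sep}\\
 |u_n(x)|\le C\lambda_n^{1/(p-2)}\e^{-\mu_nd_n(x)},\qquad d_n(x):=\min_i\dist(x,x_n^i).\label{eq:seqdecay}
\end{gather}
If $\G\in\GG_D$, the exponent $\mu_nd_n(x)$ can be replaced by the Agmon distance from $x$ to $\{x_n^1,\dots,x_n^k\}$, hence by $\kappa_nd_n(x)$. In that case we also have, for all $q>0$,
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\lambda_n^{\frac12-\frac q{p-2}}\int_\G|u_n|^q\intd x\in(0,+\infty).
\end{equation}
\end{corollary}

The soliton on $\IR$ shows that the rate $\kappa$ is optimal on $\GG_D$. One might expect this rate, and \eqref{eq:limit}, to hold on every graph of $\GG$. Both statements are false. In Example~\ref{ex:degree}, on a single graph and with $W\equiv0$ and $\rho\equiv1$, the rate $\mu_n$ cannot even be replaced by $\mu_n+1/n$, and the limit in \eqref{eq:limit} is infinite. The exponential dependence on $m$ in \eqref{eq:decay} is also necessary whenever $a<b$, see Example~\ref{ex:index}.

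The proof of Theorem~\ref{thm:main} involves no limit problem. We first show that each component of $\Omega$ carries a negative direction of the linearized form (Lemma~\ref{lem:level}). Outside $\Omega$, we follow a path along which $|u|$ increases. The Kirchhoff condition lets the path continue through each vertex, at the cost of a factor at most $2$, and this gives the rate $\mu$ (Proposition~\ref{prop:path}). An ODE estimate controls $u$ inside $\Omega$, and a weighted energy estimate gives the Agmon rate.

\medskip
Let us turn to the role of $(H)$(iii). Without it, neither the height $\kappa^{2/(p-2)}$ nor the rate $\kappa$ survives. However, concentration at $m$ points requires no structural condition on $\rho$.

\begin{theorem}\label{thm:weights}
There exists $C=C(p)>1$ with the following property. Let $\G\in\GG$, let $\rho\in L^\infty(\G)$ be arbitrary, and assume that $W+\lambda\ge\kappa^2$ with $\kappa\ell\ge C$. Let $u\not\equiv0$ be a solution with Morse index $m$. Then there is a nonempty set of at most $m$ points whose distance function $d$ satisfies
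\begin{equation}\label{eq:w1}
 \int_{\{d>s\}}u^2\intd x\le C^m\e^{-2\theta\kappa s}\int_\G u^2\intd x\qquad\text{for all }s\ge0.
\end{equation}
If $\G\in\GG_D$, then moreover
\begin{equation}\label{eq:w2}
 |u(x)|\le C^m\sqrt D\,\|u\|_\infty\,\e^{-\theta\kappa d(x)}\qquad\text{for all }x\in\G.
\end{equation}
\end{theorem}

The constant $\theta$ in \eqref{eq:w2} is optimal for every $p>2$, already on $\IR$ with $0\le\rho\le1$, see Example~\ref{ex:weights}.

\medskip
We now compare these statements with earlier work. Blow-up analysis under a Morse index bound was carried out on domains by Esposito and Petralla \cite{EP}, and for positive solutions on finite graphs in \cite{CJS,BCJS}. The closest result, and our starting point, is Theorem~1.3 of Carrillo, De Coster, Galant, Jeanjean and Troestler \cite{CDGJT}. For $\G\in\GGfin$ and $\rho_n\ge0$, it gives \eqref{eq:sep}, the bound \eqref{eq:seqdecay} with $\frac12\lambda_n^{1/2}$ in place of $\mu_n$, and \eqref{eq:limit} for $q\ge1$. Corollary~\ref{cor:seq} therefore contains it. More recently, Prajapati and Goel \cite{PG} obtained a decay estimate of the same type for positive solutions on finite graphs with a localized nonlinearity. Besides the optimal rates, Theorem~\ref{thm:main} covers infinite graphs, sign-changing weights and potentials as large as $\lambda$, and its constant does not depend on the graph.

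Several of our tools are classical. Weighted energy estimates go back to Agmon \cite{Ag} and were developed on quantum graphs by Harrell and Maltsev \cite{HM}. Lemma~\ref{lem:level} refines the familiar bound on the number of nodal zones, and relations between the size of a solution and its index go back to Bahri and Lions \cite{BL}. The proof of Theorem~\ref{thm:weights} uses the IMS localization formula \cite{CFKS}. It is close in spirit to the link between higher eigenvalues and concentration near several sets found in \cite{CGY,GH}.

\medskip
Our remaining results concern a priori bounds. The first one applies to all solutions, however large their Morse index.

\begin{theorem}\label{thm:index}
Let $\G\in\GG$, assume $(H)$, and let $u$ be a solution.
\begin{enumerate}[(a)]
\item If $\kappa\ell\ge1$ and $q\ge r$, then
$\morse(u)\le C\kappa^{1-\frac{2q}{p-2}}\int_{\G_+}|u|^q\intd x$, with $C=C(p,q,b,K)$.
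\item Suppose either that $\G\in\GG_D$ and $\G_+=\G$, or that $\G\in\GGfin$. There exists $C$, depending only on $p,a,b,K$ and on $D$, respectively on the number of edges, such that $\kappa\ell\ge C$ implies
\[
 C^{-1}\morse(u)\le\int_{\G_+}|u|^{\frac{p-2}2}\intd x\le C\morse(u).
\]
\end{enumerate}
\end{theorem}

By (a), the bound on the Morse index in Corollary~\ref{cor:seq} is necessary for \eqref{eq:limit} to hold with a single $q\ge r$. We do not claim (b) for infinite graphs having non-focusing edges.

When $\rho_n\to1$ we can identify the limit \eqref{eq:limit} in terms of the soliton
\[
 \Phi(x):=(p/2)^{1/(p-2)}\cosh(rx)^{-1/r}.
\]

\begin{theorem}\label{thm:quant}
Under the assumptions of Corollary~\ref{cor:seq}, suppose that $\G\in\GG_D$ and that $\rho_n\to1$ uniformly. Along a subsequence, there is an integer $\nu$ such that $\morse(u_n)\le\nu\le D\morse(u_n)$ and
\[
 \lim_{n\to\infty}\lambda_n^{\frac12-\frac q{p-2}}\int_\G|u_n|^q\intd x=\frac\nu2\int_\IR\Phi^q\intd x\qquad\text{for all }q>0.
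\]
\end{theorem}

As a consequence, \cite[Corollary~1.4]{CDGJT} extends to graphs of bounded degree, such as the periodic graphs considered in \cite{DJS}. It also has a counterpart for $p=6$, an exponent excluded there.

\begin{corollary}\label{cor:mass}
Let $\G\in\GG_D$ and let $(u_n)$ be admissible with $\int_\G u_n^2\intd x=c$. Then $(\lambda_n)$ is bounded from above in each of the following cases:
\begin{enumerate}[(a)]
\item $p\ne6$ and $\sup_n\morse(u_n)<\infty$;
\item $p=6$, $\rho_n\to1$ uniformly and $c\notin\frac{\sqrt3\,\pi}{4}\IN$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} contains the estimates on $\Omega$ and on its complement. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:weights} in Section~\ref{sec:weights}, each followed by the examples showing its optimality. Section~\ref{sec:bounds} deals with the a priori bounds.

\medskip
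\noindent\textbf{Notations:}
An edge $e$ is identified with $[0,\ell_e]$ or with $[0,+\infty)$, and a loop counts twice in the degree. Functions in $H^1(\G)$ are continuous. We write $|A|$ for the measure of $A$ and $B(x,s)$ for open balls. Inequalities between $L^\infty$ functions hold almost everywhere. The positive constants $c,C$ may change from line to line.

\section{Some preliminaries and a decay principle}\label{sec:prelim}

Write $u(x)=(\kappa^2/b)^{1/(p-2)}\tilde u(\kappa x)$ and drop the tilde. Under $(H)$, and after renaming $\rho/b$ and $a/b$, the equation becomes
\begin{equation}\label{eq:scaled}
 -u''+Uu=Vu,\qquad V:=\rho|u|^{p-2},\qquad 1\le U\le K,\qquad|\rho|\le1,
\end{equation}
with $\rho\ge a$ on $\G_+$ and $a\le1$. The edges now have length at least $L:=\kappa\ell$, and
\[
 \Omega=\{|u|>t\},\qquad t:=\theta^2<1,\qquad \mu=L^{-1}\ln\cosh L.
\]
Unless stated otherwise we use this normalization, with $u\not\equiv0$ and $L\ge1$. Since $\ln\cosh$ is convex and vanishes at $0$, we have $\ln\cosh1\le\mu<1$.

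Every point $x$ lies in a unit interval $I$ contained in an edge, and
\begin{equation}\label{eq:sob}
 \psi(x)^2\le2\int_I(\psi'^2+\psi^2)\qquad\text{for }\psi\in H^1(\G).
\end{equation}
Thus $u$ is bounded and tends to $0$ at infinity. Closed balls are compact, so $\overline\Omega$ is compact.

\begin{definition}\label{def:morse}
The Morse index $\morse(u)$ is the largest dimension of a subspace of $H^1(\G)$ on which
\[
 Q(\psi):=\int_\G\bigl(\psi'^2+U\psi^2-(p-1)V\psi^2\bigr)
\]
is negative definite. For an edge $e$, we define $m_e$ in the same way, using only functions that vanish outside the interior of $e$.
\end{definition}

By density, one may equally use compactly supported functions, as in \cite{CDGJT}. The index is invariant under the rescaling, and $\sum_em_e\le\morse(u)$. It is finite: indeed $(p-1)V\le U$ outside a compact set, so $Q\ge0$ on the functions vanishing on a suitable finite set.

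Let $\varphi$ be bounded and Lipschitz. Testing the equation with $\varphi^2u$ gives $\int((\varphi u)'^2+(U-V)\varphi^2u^2)=\int\varphi'^2u^2$. Hence
\begin{align}
 Q(\varphi u)&=\int_\G\varphi'^2u^2-(p-2)\int_\G V\varphi^2u^2\label{eq:Q1}\\
 &=(p-1)\int_\G\varphi'^2u^2-(p-2)\int_\G\bigl((\varphi u)'^2+U\varphi^2u^2\bigr).\label{eq:Q2}
\end{align}

\begin{lemma}\label{lem:level}
The set $\Omega$ is nonempty. For each component $\omega$ of $\Omega$, the function $w:=(|u|-t)\mathbf 1_\omega$ satisfies $Q(w)<0$. In particular, $\Omega$ has at most $\morse(u)$ components.
\end{lemma}

\begin{proof}
The identity $\int(u'^2+Uu^2)=\int Vu^2$ forces $\|u\|_\infty\ge1>t$. We may assume that $u>t$ on $\omega$. Since $(p-1)t=p-2$, formula \eqref{eq:Q2} with $\varphi=(1-t/u)\mathbf 1_\omega$ reads
\[
 \frac{Q(w)}{p-2}=\int_\omega\Bigl(\frac t{u^2}-1\Bigr)u'^2-\int_\omega Uw^2.
\]
Let $g(s):=(s-t)(1-s)/s$ for $s\in[t,1]$ and $g(s):=0$ otherwise. Then $g$ is Lipschitz and nonnegative, and $g'(s)=t/s^2-1$ on $(t,1)$. Moreover $t/s^2-1<0$ for $s\ge1$. Testing the equation with $g(u)\mathbf 1_\omega$, we obtain
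\[
 \int_\omega\Bigl(\frac t{u^2}-1\Bigr)u'^2\le\int_\omega(g(u))'u'=\int_\omega(V-U)\,u\,g(u)\le0,
\]
because $V\le1\le U$ wherever $g(u)\ne0$. Therefore $Q(w)<0$.
\end{proof}

The next result explains how decay passes through the vertices.

\begin{proposition}[Decay principle]\label{prop:path}
There exists $C=C(p)$ such that
\[
 |u(x)|\le C\e^{-\mu\dist(x,\Omega)}\qquad\text{for all }x\in\G\setminus\Omega.
\]
\end{proposition}

\begin{proof}
We may assume that $0<u(x)\le t$.

\medskip\noindent\textit{Step 1: An ascending path.}
At every point, $u$ has a nonnegative derivative in at least one direction. At a vertex this follows from the Kirchhoff condition. Leave $x$ in such a direction, follow the edge, and choose such a direction again at each vertex that is reached. Let $y(s)$ be the value of $u$ at arclength $s$. The vertices cut the path into pieces. On each piece $y'\ge0$ initially, and
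\begin{equation}\label{eq:convex}
 y''\ge y-y^{p-1}>0\qquad\text{as long as }0<y<1.
\end{equation}
Hence $y$ is increasing. We stop when $y=t$.

All pieces except the first and the last are entire edges. So any portion of the path of length $2$ contains a unit interval lying in one piece. As $y''\ge c_0^2y$ with $c_0^2:=1-t^{p-2}$, we get $y(s+2)\ge y(s)\cosh c_0$. The path thus has a finite length $\Lambda$, and summing a geometric series gives
\begin{equation}\label{eq:summable}
 \int_0^\Lambda y^{p-2}\intd s\le C(p).
\end{equation}
By \eqref{eq:convex} the ascent could be continued beyond the level $t$. The endpoint therefore lies in $\overline\Omega$, and $\Lambda\ge\dist(x,\Omega)$.

\medskip\noindent\textit{Step 2: Growth along the path.}
Parametrize one piece by $[0,h]$. From \eqref{eq:convex}, $y'(0)\ge0$ and the monotonicity of $y$,
\[
 y'(s)\cosh s-y(s)\sinh s\ge-y(s)\int_0^sy^{p-2}(\tau)\cosh\tau\intd\tau.
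\]
Divide by $y(s)\cosh s$ and integrate. Since $\int_\tau^\infty\frac{\cosh\tau}{\cosh s}\intd s\le2$, we find
\[
 \ln\frac{y(h)}{y(0)}\ge\ln\cosh h-2\int_0^hy^{p-2}.
\]
For an entire edge, $h\ge L$ and so $\ln\cosh h\ge\mu h$. For the first and last pieces, $\ln\cosh h\ge\mu h-\ln2$. Summing and using \eqref{eq:summable}, we conclude that $\ln(t/u(x))\ge\mu\Lambda-C$.
\end{proof}

So far, $(H)$(iii) has not been used. It enters through the following lemma, in which $e\cap\Omega$ is viewed as a subset of the interval parametrizing $e$.

\begin{lemma}\label{lem:edge}
For every edge $e$, the set $e\cap\Omega$ consists of at most $m_e+2$ intervals. Moreover, there exist $R_0$ and $C$, depending only on $p,a,K$, such that for every focusing edge $e$:
\begin{enumerate}[(i)]
\item each interval of length $R_0$ in $e\cap\Omega$ supports a function $\psi$ with $Q(\psi)<0$;
\item $|e\cap\Omega|\le2R_0(m_e+1)$ and $\int_{e\cap\Omega}|u|^r\le C(m_e+1)$.
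\end{enumerate}
\end{lemma}

\begin{proof}
The intervals containing no end of $e$ are components of $\Omega$. By Lemma~\ref{lem:level}, there are at most $m_e$ of them.

Let $e$ be focusing and let $I\subseteq e\cap\Omega$ be an interval of length $R$. Let $\zeta$ be the tent function of height $1$ on $I$, and put $\beta:=p/(p-2)$ and $X:=|u|\zeta^{\beta-1}$. Then $X^p=|u|^p\zeta^{2\beta}\ge t^p\zeta^{2\beta}$. By \eqref{eq:Q1} and Young's inequality,
\[
 Q(\zeta^\beta u)\le\int_I\Bigl(\frac{4\beta^2}{R^2}X^2-(p-2)aX^p\Bigr)
 \le R\Bigl(CR^{-2\beta}-\frac{(p-2)a\,t^p}{2(2\beta+1)}\Bigr).
\]
This is negative for a large $R=R_0$, which proves (i).

The components $J$ of $e\cap\Omega$ therefore satisfy $\sum_J\lfloor|J|/R_0\rfloor\le m_e$, and the bound on $|e\cap\Omega|$ follows. On one such $J$, assume that $u>t$ and let $\xi:=-u'u^{-p/2}$. Then
\[
 \xi'=\Bigl(\rho+\frac p2\xi^2\Bigr)u^r-Uu^{-r}\ge a(1+\xi^2)u^r-Kt^{-r}.
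\]
Hence $(\arctan\xi)'\ge au^r-Kt^{-r}$, so that $a\int_Ju^r\le\pi+Kt^{-r}|J|$. Summing over $J$ ends the proof.
\end{proof}

We finally record a volume estimate.

\begin{lemma}\label{lem:volume}
If $\G\in\GG_D$, $z\in\G$ and $\gamma L\ge2\ln D$, then $\int_\G\e^{-\gamma\dist(z,x)}\intd x\le2D^2/\gamma$.
\end{lemma}

\begin{proof}
A geodesic of length $s$ issued from $z$ crosses at most $1+s/L$ vertices. Hence at most $D^{2+s/L}\le D^2\e^{\gamma s/2}$ points lie at distance $s$ from $z$. It remains to integrate in $s$.
\end{proof}

\section{Concentration analysis and proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with \eqref{eq:scaled}. By Lemma~\ref{lem:level}, $1\le k\le m$. Constants depend only on $p,a,K$.

\medskip\noindent\textit{Step 1: $M:=\|u\|_\infty\le C^m$.}
Let $|u(x_0)|=M$ and let $e$ be an edge containing $x_0$. Then $u_e'(x_0)=0$, by the Kirchhoff condition if $x_0$ is a vertex. The edge $e$ is focusing, since otherwise $|u|''\ge|u|>0$ on $e$ near $x_0$.

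As $L\ge Cm$, there is an interval $I\subseteq e$ of length $2R_0(m+1)+m+3$ containing $x_0$. By Lemma~\ref{lem:edge}, $I\setminus\Omega$ has measure at least $m+3$ and at most $m+3$ components. It thus contains a unit interval, and hence a point where $|u|\le1$ and $|u'|\le2$. At this point, $F:=1+u'^2+|u|^p\le6$.

We have $2|uu'|\le F$ and $2|u|^{p-1}|u'|\le|u|^rF$, so the equation gives $|F'|\le C(1+|u|^r)F$. Lemma~\ref{lem:edge} also gives $\int_I(1+|u|^r)\le Cm$. By Gronwall's lemma, $M^p\le F(x_0)\le6\e^{Cm}$.

\medskip\noindent\textit{Step 2: The shape of $\Omega$.}
On a non-focusing edge $e$, we have $|u|''\ge|u|$ wherever $u\ne0$. By comparison,
\[
 |u(x)|\le M\bigl(\e^{-x}+\e^{-(\ell_e-x)}\bigr),
\]
the last term being absent on a half-line. So $e\cap\Omega$ lies within distance $\ln(2M/t)\le Cm$ of the ends of $e$. Together with Lemma~\ref{lem:edge}, this shows that $|e\cap\Omega|\le C_1m$ for every edge.

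If $L>C_1m$, no edge is contained in $\Omega$. Each $\omega_i$ is then either an interval inside an edge, or a union of $N_i$ segments issued from one vertex. Consequently,
\begin{equation}\label{eq:shape}
 \operatorname{diam}\omega_i\le2C_1m,\qquad|\Omega|\le C_1mN.
\end{equation}
In particular $d\le\dist(\cdot,\Omega)+2C_1m$. Step~1 and Proposition~\ref{prop:path} now yield $|u|\le C^m\e^{-\mu d}$ on $\G$.

\medskip\noindent\textit{Step 3: The Agmon rate.}
Let $\delta:=\dist_A(\cdot,\Omega)$ and $E:=u'^2+Uu^2$. We have $|\delta'|\le\sqrt U$ and $\delta\le\sqrt K\dist(\cdot,\Omega)$. By Proposition~\ref{prop:path},
\[
 V\le\varepsilon(\delta)\quad\text{on }\G\setminus\Omega,\qquad\text{where }\varepsilon(s):=\min\{t^{p-2},C\e^{-cs}\}.
\]
Thus $E-Vu^2\ge(1-\varepsilon(\delta))E$ on $\G\setminus\Omega$. For $\tau>0$, set
\[
 \chi(s):=\exp\Bigl(2\int_0^{\min\{s,\tau\}}(1-\varepsilon)\Bigr).
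\]
Testing the equation with $\chi(\delta)u$ and using $2\sqrt U|uu'|\le E$, we get
\[
 \int_\G\chi(\delta)(E-Vu^2)=-\int_\G(\chi(\delta))'uu'\le\int_{\{0<\delta<\tau\}}(1-\varepsilon(\delta))\chi(\delta)E.
\]
The contribution of $\{0<\delta<\tau\}$ to the left-hand side absorbs the right-hand side. What remains is
\[
 (1-t^{p-2})\,\chi(\tau)\int_{\{\delta\ge\tau\}}E\le\int_\Omega Vu^2\le M^p|\Omega|.
\]
Since $\varepsilon$ is integrable, $\chi(\tau)\ge c\e^{2\tau}$. Hence, by \eqref{eq:shape},
\begin{equation}\label{eq:energy}
 \int_{\{\delta\ge\tau\}}E\le C^mN\e^{-2\tau}\qquad\text{for all }\tau>0.
\end{equation}
If $\delta(x)>\sqrt K$, we combine \eqref{eq:sob} with \eqref{eq:energy} for $\tau=\delta(x)-\sqrt K$. Otherwise we use Step~1. In both cases $|u(x)|\le C^m\sqrt N\e^{-\delta(x)}$. As $d_A\le\delta+Cm$, this completes the proof of \eqref{eq:decay}.

\medskip\noindent\textit{Step 4: Proof of \eqref{eq:Lq}.}
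The boundary of $\Omega$ is finite. Letting $\tau\to0$ in \eqref{eq:energy} and using \eqref{eq:shape}, we obtain $\int u^2\le C^mN$. So $\int|u|^q\le M^{q-2}C^mN$.

Conversely, $|u|$ and $|u''|$ are at most $C^m$, hence so is $|u'|$, for a larger $C$. Choose $i$ with $N_i\ge N/m$. If $\omega_i$ contains a vertex, then $|u|\ge t/2$ on $N_i$ non-overlapping segments of length $C^{-m}$ issued from it. If not, $N_i=2$ and the same inequality holds on one such segment issued from $x^i$. The lower bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seq}]
For large $n$, Theorem~\ref{thm:main} applies with $\kappa=\kappa_n$ and $K=2$. Along a subsequence, the number of components is constant and each $\kappa_n\dist(x_n^i,x_n^j)$ has a limit in $[0,+\infty]$. Call $i$ and $j$ equivalent if this limit is finite. In each class, keep only one point, at which $|u_n|$ is largest.

This changes $\kappa_nd$ and $d_A$ by bounded amounts. The decay estimates thus follow from \eqref{eq:decay}, since $N\le D\morse(u_n)$ on $\GG_D$. The rescaled distance from a retained point to the components of the other classes tends to infinity, and $|u_n|$ is smaller outside $\Omega$ than inside. This gives \eqref{eq:sep}.

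Let $\G\in\GG_D$ and let $f_n(q)$ be the logarithm of the $n$-th term in \eqref{eq:limit}. For each $q>0$, the sequence $f_n(q)$ is bounded above by \eqref{eq:seqdecay} and Lemma~\ref{lem:volume}. It is bounded below by the argument of Step~4. A diagonal subsequence converges at every rational $q>0$. By H\"older's inequality $f_n$ is convex, so this subsequence converges at every $q>0$.
\end{proof}

To discuss optimality, we need to know that a better choice of the centers cannot improve a rate.

\begin{lemma}\label{lem:centers}
Let $0<\gamma<\gamma'$, $A,h>0$ and $k\ge1$. For $J$ large enough, the following holds. If $\dist(z_i,z_j)=|i-j|h$ and $f(z_j)\ge\e^{-\gamma jh}$ for $0\le i,j<J$, then no set $X$ of at most $k$ points satisfies $f\le A\e^{-\gamma'\dist(\cdot,X)}$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(\gamma/\gamma',1)$. Such a set would satisfy $\dist(z_j,X)\le\sigma jh$ for $j_0\le j<J$, with $j_0$ independent of $J$. It would then contain a point whose distance to $z_0$ lies in $[(1-\sigma)jh,(1+\sigma)jh]$. For large $J$, one can find $k+1$ pairwise disjoint intervals of this form, a contradiction.
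\end{proof}

\begin{example}[Optimality of $\mu$]\label{ex:degree}
Let $W\equiv0$, $\rho\equiv1$, $\ell>0$ and $\lambda_n=\kappa_n^2\to+\infty$, with $\kappa_n\ell\ge1$. We construct a graph $\G\in\GG$ with edges of length at least $\ell$, and solutions with $\morse(u_n)\le4$, such that no set $X$ of at most $n$ points satisfies
\begin{equation}\label{eq:false}
 |u_n|\le n\,\lambda_n^{1/(p-2)}\e^{-(\mu_n+1/n)\dist(\cdot,X)}.
\end{equation}
Moreover, the limit in \eqref{eq:limit} will be infinite for every $q>0$.

Fix $n$ and work in the rescaled variables, with $L=\kappa_n\ell$. Choose an integer $B>\max\{2,2n/\ell\}$, a number $\eta\in(0,\e^{-L}]$ with $(p-1)\eta^{p-2}\le1$, and a large integer $J$. Solve $y''=y-|y|^{p-2}y$ with $y(0)=0$ and $y'(0)>0$, dividing the derivative by $B$ at each of the points $L,2L,\dots,JL$. By continuity, we can choose $y'(0)$ so that $\max_{[0,JL]}|y|=\eta$. Then $y$ increases on $[0,JL]$ and $y(JL)=\eta$.

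Since $(y'/y)'\le1-(y'/y)^2$, we have $y'/y\le\coth L\le2$ just before each point $jL$, and $y'/y\le2/B$ just after it. As $y''\le y$, this gives
\begin{equation}\label{eq:ratio}
 y((j+1)L)\le\e^{2/B}\cosh(L)\,y(jL)\qquad(1\le j<J).
\end{equation}
Beyond $JL$, the function $y$ crosses the level $1$, becomes concave, and reaches a first critical point $JL+L_*$. Up to that point $y(JL+s)\le\eta\e^s$, so $L_*\ge L$.

Take vertices $v_0,\dots,v_{J+1}$ and join $v_j$ to $v_{j+1}$ by $B^j$ parallel edges, of length $L$ if $j<J$ and $L_*$ if $j=J$. The function $y(\dist(v_0,\cdot))$ satisfies the Kirchhoff condition except at $v_0$. Glue two copies of this graph at $v_0$, with opposite signs for the function. We obtain a solution that vanishes at $v_0$. Scale it back and attach $v_0$ to the point $n\ell$ of a half-line. Doing this for every $n\ge1$ defines $\G$, and $u_n$ is the $n$-th solution extended by zero.

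Suppose that $\psi$ vanishes at both copies of $v_J$ and $v_{J+1}$. Inside each edge between these vertices, $y'$ is a positive solution of the linearized equation, so the edge contributes a nonnegative amount to $Q(\psi)$. Elsewhere $(p-1)V\le1$. Hence $Q(\psi)\ge0$, and $\morse(u_n)\le4$.

By \eqref{eq:ratio}, we have $|u_n(v_{J-j})|\ge\eta\lambda_n^{1/(p-2)}\e^{-\gamma j\ell}$ for $0\le j<J$, where $\gamma:=\mu_n+2/(B\ell)<\mu_n+1/n$. For large $J$, Lemma~\ref{lem:centers} excludes \eqref{eq:false}. Finally, the rescaled integral of $|u_n|^q$ is at least $B^J\eta^q$, and we may require $B^J\eta^n\ge n$.
\end{example}

\begin{example}[Exponential dependence on the index]\label{ex:index}
Let $\G=\IR$, $U\equiv1$ and $a<b=1$. Starting from $-\infty$, follow $a^{-1/(p-2)}\Phi$ up to its maximum $M_1$. Continue the solution with $\rho=1$ while $|u|$ decreases and $\rho=a$ while $|u|$ increases. On each arc, $u'^2-u^2+\frac{2\rho}p|u|^p$ is constant. It follows that $u$ changes sign between successive maxima $M_j$ of $|u|$, and that
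\[
 \tfrac{2a}pM_{j+1}^p-M_{j+1}^2=\tfrac2pM_j^p-M_j^2,\qquad M_1^{p-2}=\tfrac p{2a}.
\]
So $M_{j+1}>M_j$, and in turn $aM_{j+1}^p\ge M_j^p$. Reflecting evenly at the $n$-th maximum, we obtain a solution in $H^1(\IR)$ with $\|u\|_\infty\ge a^{-(n-1)/p}$.

The substitution $|u|=M_js$ shows that each arc contributes at most
\[
 \sqrt{\frac p{2a}}\int_0^1\frac{s^r\intd s}{\sqrt{s^2-s^p}}<\infty
\]
to $\int|u|^r$. By Theorem~\ref{thm:index}(a), proved in Section~\ref{sec:bounds}, $\morse(u)\le Cn$. Thus $C^m$ cannot be replaced in \eqref{eq:decay} by a subexponential function of $m$.
\end{example}

\section{Arbitrary weights and proof of Theorem \ref{thm:weights}}\label{sec:weights}

In this section we only rescale the variable $x$. We have $-u''+Uu=Vu$ with $U\ge1$ and $U,V\in L^\infty(\G)$. The identity \eqref{eq:Q2}, in which $V$ does not appear, remains valid. Constants depend only on $p$.

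\begin{proof}[Proof of Theorem \ref{thm:weights}]
Fix $R\ge1$ with $\pi^2/(4R^2)\le(p-2)/2$, and assume that $L>8R+2$.

\medskip\noindent\textit{Step 1: Choice of the points.}
Cut every edge into at least two segments of length in $[R,2R)$. For each node $z$ of the subdivided graph, define $\chi_z$ as follows. On a segment of length $h$ issued from $z$, it equals $\cos(\pi s/(2h))$ at arclength $s$. Elsewhere it vanishes. Then $\sum_z\chi_z^2=1$ and $\sum_z\chi_z'^2\le(p-2)/2$.

Call $O_z:=\{\chi_z>0\}$ \emph{unstable} if $Q(\psi)<0$ for some $\psi$ vanishing outside $O_z$. Take a maximal family $O_{x^1},\dots,O_{x^k}$ of pairwise disjoint unstable sets. Then $k\le m$. Let $d$ be the distance to $\{x^1,\dots,x^k\}$. By maximality, every unstable set lies in $\{d<4R\}$. If $\psi$ vanishes on $\{d<4R\}$, expanding the squares gives
\[
 Q(\psi)=\sum_zQ(\chi_z\psi)-\int_\G\psi^2\sum_z\chi_z'^2\ge-\frac{p-2}2\int_\G\psi^2.
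\]
By \eqref{eq:Q2}, every bounded Lipschitz function $\varphi$ vanishing on $\{d<4R\}$ therefore satisfies
\begin{equation}\label{eq:cacc}
 \frac{\theta^2}2\|\varphi u\|_{H^1(\G)}^2\le\int_\G\varphi'^2u^2.
\end{equation}
If $k=0$ we could take $\varphi\equiv1$. Hence $k\ge1$.

\medskip\noindent\textit{Step 2: A first decay estimate.}
Let $T(s):=\int_{\{d>s\}}u^2$. This function is continuous, because the level sets of $d$ are finite. For $s\ge4R$, we use \eqref{eq:cacc} with $\varphi_s:=\min\{1,(d-s)_+\}$ and find $\frac{\theta^2}2T(s+1)\le T(s)-T(s+1)$. That is,
\begin{equation}\label{eq:geom}
 T(s+1)\le\sigma T(s),\qquad\sigma:=(1+\theta^2/2)^{-1}.
\end{equation}
Fix an integer $n_0$ with $\sigma^{n_0}\le\theta^2/4$.

\medskip\noindent\textit{Step 3: The rate $\theta$.}
Let $G(s):=\e^{2\theta s}T(s)$ and $A:=4\e^2/\theta^2$. Since $T$ is nonincreasing, $G(s+h)\le\e^{2h}G(s)$ for $h\ge0$.

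Suppose that $4R\le s_1<s_2$ and $G(s_2)=AG(s_1)>0$. Then $s_2>s_1+1$. Put $s_3:=s_2+n_0+1$. Let $f$ be the continuous function that vanishes outside $[s_1,s_3]$, equals $\e^{\theta\min\{s,s_2\}}$ on $[s_1+1,s_3-1]$, and is affine on the two remaining unit intervals. Note that $f'^2=\theta^2f^2$ on $(s_1+1,s_2)$. By \eqref{eq:Q2} and \eqref{eq:geom},
\begin{align*}
 \frac{Q(f(d)u)}{p-1}&\le\int_\G\bigl(f'(d)^2-\theta^2f(d)^2\bigr)u^2\\
 &\le\e^2G(s_1)-\e^{2\theta s_2}\bigl(\theta^2T(s_2)-2T(s_2+n_0)\bigr)\\
 &\le\e^2G(s_1)-\tfrac12\theta^2G(s_2)<0.
\end{align*}

Start from $s_1=4R$, take the first such $s_2$, and repeat the construction with $s_3$ in place of $s_1$. On $[s_1,s_3]$ we have $G\le A\e^{2(n_0+1)}G(s_1)$. The successive test functions are nonzero on disjoint sets, so the process stops after at most $m$ rounds. When it stops, $G\le AG(s_1)$ on $[s_1,+\infty)$. We conclude that
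\begin{equation}\label{eq:tail}
 T(s)\le C^m\e^{-2\theta s}\,T(4R)\qquad\text{for }s\ge4R,
\end{equation}
which implies \eqref{eq:w1}.

\medskip\noindent\textit{Step 4: The pointwise bound.}
Let $\G\in\GG_D$. A closed ball of radius $4R+1$ contains at most one vertex, so its measure is at most $CD$. By \eqref{eq:geom},
\[
 (1-\sigma)T(4R)\le T(4R)-T(4R+1)\le CmD\|u\|_\infty^2.
\]
If $s:=d(x)-2\ge4R$, then $\varphi_s=1$ on $B(x,1)$. In that case \eqref{eq:sob} and \eqref{eq:cacc} give $u(x)^2\le CT(s)$, and \eqref{eq:w2} follows from \eqref{eq:tail}. If $d(x)<4R+2$, then \eqref{eq:w2} is immediate.
\end{proof}

\begin{example}[Optimality of $\theta$]\label{ex:weights}
Let $J\ge2$. Define an even $\mathcal C^1$ function $y$ on $\IR$ by
\[
 y(x):=\begin{cases}
 y(1)\cos(\alpha x)/\cos\alpha&\text{if }0\le x<1,\\
 \cosh(\theta(J-x))+\theta^{-1}\sinh(\theta(J-x))&\text{if }1\le x\le J,\\
 \e^{J-x}&\text{if }x>J,
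 \end{cases}
\]
where $\alpha\in(0,1)$ solves $\alpha\tan\alpha=-y'(1^+)/y(1)\in(0,1]$. The function $V:=1-y''/y$ equals $1+\alpha^2$, $1/(p-1)$ and $0$ on the three regions. Set $u:=2^{1/(p-2)}y$ and $\rho:=V/u^{p-2}$. Then $0\le\rho\le1$ and $-u''+u=\rho u^{p-1}$.

We have $(p-1)V\le1$ outside $[-1,1]$ and $V\le2$ inside. So $\morse(u)$ is bounded in terms of $p$ only. On the other hand, $\|u\|_\infty\to\infty$ as $J\to\infty$, and
\[
 u(1+j)\ge\tfrac\theta2\|u\|_\infty\e^{-\theta j}\qquad(0\le j<J).
\]
By Lemma~\ref{lem:centers}, estimate \eqref{eq:w2} fails if $\theta$ is replaced by any larger number. Rescaling gives such examples for every $\lambda>0$.
\end{example}

\section{$L^q$ bounds of solutions and the Morse index}\label{sec:bounds}

\subsection{Link between the Morse index and the $L^q$ norms}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We return to \eqref{eq:scaled}.

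\medskip\noindent\textit{Proof of (a).}
Let $\eta:=(p-1)^{-1/2}<1$. For a compact interval $I$ in an edge, put
\[
 S_I:=\max_I|u|,\qquad g(I):=|I|\max\{1,S_I^r\}.
\]
Cut each focusing edge into consecutive intervals with $g(I)=\eta$. On a bounded edge the last interval may be too short. We then extend it backwards until $g(I)=\eta$, which is possible as $L\ge1$. Almost every point lies in at most two of the resulting intervals. Call $I$ \emph{active} if $S_I^r>\eta$. Only finitely many intervals are active.

On inactive intervals and outside $\G_+$, we have $(p-1)V\le U$. Let $I$ be active and let $I'\subseteq I$ be the interval before any extension. If $\psi$ vanishes at a point of $I'$, then
\[
 (p-1)\int_{I'}V\psi^2\le(p-1)S_I^{2r}|I|^2\int_{I'}\psi'^2\le\int_{I'}\psi'^2.
\]
Hence $\morse(u)$ is at most the number of active intervals.

On any of our intervals, $|I|^2|u''|\le(K+1)S_I$, and so $|u'|\le(K+3)S_I/|I|$. Therefore $|u|\ge S_I/2$ on a subinterval of length $|I|/(2K+6)$. If $I$ is active, then $|I|S_I^r\ge\eta^2$ and $S_I^{q-r}\ge\eta^{(q-r)/r}$. It follows that $\int_I|u|^q\ge c$. Summing over the active intervals proves (a).

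\medskip\noindent\textit{Proof of (b).}
The first inequality is (a) with $q=r$. For the second, let $m:=\morse(u)\ge1$ and let $\mathcal E_\Omega$ be the set of edges meeting $\Omega$. We claim that $\#\mathcal E_\Omega\le Cm$. This is clear if $\G\in\GGfin$.

Suppose that $\G_+=\G\in\GG_D$ and $L>R_0$. By Lemma~\ref{lem:edge}(i), at most $m$ edges are contained in $\Omega$. These edges connect the vertices of each component of $\Omega$, and there are at most $m$ components. So $\Omega$ contains at most $2m$ vertices. An edge of $\mathcal E_\Omega$ either has an end in $\Omega$ or contains an entire component. Thus $\#\mathcal E_\Omega\le(2D+1)m$, as claimed.

In both cases $\sum_{e\in\mathcal E_\Omega}(m_e+2)\le Cm$. By Lemma~\ref{lem:edge}, $\int_{\G_+\cap\Omega}|u|^r\le Cm$ and $\partial\Omega$ has at most $Cm$ points. If $L$ is large in terms of $p$ and the maximal degree, Proposition~\ref{prop:path} and Lemma~\ref{lem:volume} give
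\[
 \int_{\G\setminus\Omega}|u|^r\le C\sum_{z\in\partial\Omega}\int_\G\e^{-r\mu\dist(z,x)}\intd x\le Cm.\qedhere
\]
\end{proof}

\subsection{Quantization for large values of $\lambda$}

Let $\mathcal S_j$ be the star graph with $j\ge1$ half-lines.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Dilate $\G$ by $\lambda_n^{1/2}$ and set $w_n:=\lambda_n^{-1/(p-2)}u_n(\lambda_n^{-1/2}\,\cdot)$. We keep the notations $x_n^i$ and $d_n$ of Corollary~\ref{cor:seq} on the dilated graph. Thus $|w_n|\le C\e^{-d_n/2}$. We extract subsequences without further mention.

\medskip\noindent\textit{Step 1: Convergence of the integrals.}
If $x_n^i$ stays at bounded distance from a vertex, replace it by this vertex, whose degree $j_i\le D$ may be assumed constant. Otherwise its distance to the vertices tends to infinity, and we set $j_i:=2$. There are pairwise disjoint balls $B_n^i$ centered at these points, with radii tending to infinity, which can be identified with balls of $\mathcal S_{j_i}$ and on which $d_n=\dist(\cdot,x_n^i)$.

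The functions $w_n$ and $w_n''$ are uniformly bounded. Hence $w_n|_{B_n^i}$ converges, in $\mathcal C^1_{\mathrm{loc}}$ on each closed half-line, to a solution $w^i$ of $-w''+w=|w|^{p-2}w$ on $\mathcal S_{j_i}$. This solution is nonzero and decays exponentially. By Lemma~\ref{lem:volume}, for each $q>0$ and $n$ large,
\[
 \int_{\{d_n>s\}}|w_n|^q\le C\e^{-qs/4}\int\e^{-qd_n/4}\le C\e^{-qs/4}.
\]
Lemma~\ref{lem:star} then gives
\[
 \int|w_n|^q\longrightarrow\sum_{i=1}^k\int_{\mathcal S_{j_i}}|w^i|^q=\frac\nu2\int_\IR\Phi^q,\qquad\nu:=\sum_{i=1}^kj_i\le Dk\le D\morse(u_n).
\]

\medskip\noindent\textit{Step 2: $\morse(u_n)\le\nu$ for large $n$.}
Suppose not. Lemma~\ref{lem:star} provides $j_i$ functions in $L^2(\mathcal S_{j_i})$ for each $i$, and we restrict them to $B_n^i$. There exists $\psi_n$, orthogonal in $L^2$ to these $\nu$ functions, with $\|\psi_n\|_{H^1}=1$ and $Q_{w_n}(\psi_n)<0$. Here $Q_w$ denotes the form associated with the solution $w$.

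The restrictions of $\psi_n$ to $B_n^i$ converge locally uniformly, and locally weakly in $H^1$, to functions $\psi^i\in H^1(\mathcal S_{j_i})$. These satisfy the orthogonality conditions, and $\sum_i\|\psi^i\|_{H^1}^2\le1$. By the uniform decay of $w_n$,
\[
 Q_{w_n}(\psi_n)\to1-P,\qquad P:=(p-1)\sum_i\int|w^i|^{p-2}(\psi^i)^2.
\]
Hence $P\ge1$. The $\psi^i$ are therefore not all zero, while $\sum_iQ_{w^i}(\psi^i)\le1-P\le0$. This contradicts Lemma~\ref{lem:star}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
Assume that $\lambda_n\to+\infty$ along a subsequence. In case (a), this contradicts \eqref{eq:limit} with $q=2$. In case (b) we have $r=2$, so Theorem~\ref{thm:index}(a) shows that $\morse(u_n)$ is bounded. Since $\int_\IR\Phi^2=\sqrt3\,\pi/2$, Theorem~\ref{thm:quant} gives $c=\nu\sqrt3\,\pi/4$, which is excluded.
\end{proof}

\begin{remark}
On $\mathcal S_\nu$, place half of the rescaled soliton on each half-line. This gives a solution for every $\lambda>0$. For $p=6$ its mass is $\nu\sqrt3\,\pi/4$, so each value excluded in Corollary~\ref{cor:mass}(b) does occur on some graph. Its Morse index is $1$, because $\Phi'\ne0$ on $(0,\infty)$ implies that $Q\ge0$ on the functions vanishing at the vertex. The cases $\nu=1$ and $\nu=D$ show that each inequality in Theorem~\ref{thm:quant} can be an equality.
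\end{remark}

\appendix
\section{The NLS equation on star graphs}

The following facts are known, see \cite{ACFN,KP}. We include a short proof.

\begin{lemma}\label{lem:star}
Let $w\in H^1(\mathcal S_j)\setminus\{0\}$ solve $-w''+w=|w|^{p-2}w$ with the Kirchhoff condition. Then $\int|w|^q=\frac j2\int_\IR\Phi^q$ for all $q>0$. Moreover, there are $j$ functions in $L^2(\mathcal S_j)$ such that $Q_w(\psi)>0$ for every nonzero $\psi\in H^1(\mathcal S_j)$ orthogonal to them.
\end{lemma}

\begin{proof}
On each half-line the ODE energy is zero, so $w$ equals $0$ or $\pm\Phi(\cdot-s_i)$ there. By continuity, up to a global sign, $w=\Phi(\cdot-s_i)$ on the $i$-th half-line, with $|s_i|=s$ independent of $i$. The Kirchhoff condition implies that either $s=0$, or exactly half of the $s_i$ are positive. In the latter case, the half-lines pair up into $j/2$ lines, each carrying a full soliton. In both cases the formula for the integrals follows.

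The operator $-\partial_x^2+1-(p-1)\Phi^{p-2}$ on $\IR$ has essential spectrum $[1,\infty)$. Its kernel contains $\Phi'$, which has exactly one zero. By Sturm's theorem, $0$ is its second eigenvalue and is simple. The first eigenfunction $\Psi$ is even. So $Q_\Phi$ is positive on nonzero functions orthogonal to $\Psi$ and $\Phi'$.

If $s>0$, we impose these two conditions, suitably translated, on each of the $j/2$ lines. If $s=0$, we impose orthogonality to $\Psi$ on each half-line and use even reflection.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACFN}
R.~Adami, C.~Cacciapuoti, D.~Finco and D.~Noja.
Stationary states of NLS on star graphs.
\emph{Europhys. Lett.} 100: 10003, 2012.

\bibitem{Ag}
S.~Agmon.
\emph{Lectures on exponential decay of solutions of second-order elliptic equations}.
Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{BL}
A.~Bahri and P.-L.~Lions.
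Solutions of superlinear elliptic equations and their Morse indices.
\emph{Comm. Pure Appl. Math.} 45: 1205--1215, 1992.

\bibitem{BCJS}
J.~Borthwick, X.~Chang, L.~Jeanjean and N.~Soave.
Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with localized nonlinearities.
\emph{Nonlinearity} 36: 3776--3795, 2023.

\bibitem{CDGJT}
P.~Carrillo, C.~De Coster, D.~Galant, L.~Jeanjean and C.~Troestler.
Blow-up analysis and a priori bounds for NLS equations on metric graphs.
arXiv:2605.02879, 2026.

\bibitem{CJS}
X.~Chang, L.~Jeanjean and N.~Soave.
Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 41: 933--959, 2024.

\bibitem{CGY}
F.~R.~K.~Chung, A.~Grigor'yan and S.-T.~Yau.
Upper bounds for eigenvalues of the discrete and continuous Laplace operators.
\emph{Adv. Math.} 117: 165--178, 1996.

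\bibitem{CFKS}
H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon.
\emph{Schr\"odinger operators, with application to quantum mechanics and global geometry}.
Springer, 1987.

\bibitem{DJS}
S.~Dovetta, L.~Jeanjean and E.~Serra.
Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs.
arXiv:2404.15841, 2024.

\bibitem{EP}
P.~Esposito and M.~Petralla.
Pointwise blow-up phenomena for a Dirichlet problem.
\emph{Comm. Partial Differential Equations} 36: 1654--1682, 2011.

\bibitem{GH}
N.~Gozlan and R.~Herry.
Multiple sets exponential concentration and higher order eigenvalues.
\emph{Potential Anal.} 52: 203--221, 2020.

\bibitem{HM}
E.~M.~Harrell II and A.~V.~Maltsev.
On Agmon metrics and exponential localization for quantum graphs.
\emph{Comm. Math. Phys.} 359: 429--448, 2018.

\bibitem{KNP}
A.~Kairzhan, D.~Noja and D.~E.~Pelinovsky.
Standing waves on quantum graphs.
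\emph{J. Phys. A} 55: 243001, 2022.

\bibitem{KP}
A.~Kairzhan and D.~E.~Pelinovsky.
Spectral stability of shifted states on star graphs.
\emph{J. Phys. A} 51: 095203, 2018.

\bibitem{PG}
A.~Prajapati and D.~Goel.
Normalized solutions of $L^2$-supercritical NLS equations on noncompact metric graphs with decaying potentials: the role of zero-energy bound states.
arXiv:2607.29332, 2026.

\end{thebibliography}}
\end{document}
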